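# Components of toric Hilbert schemes: classification, universality and disconnectedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkner gave a procedure for computing the normalisation of a non-coherent component of a toric Hilbert scheme. We give a closed formula for every reduced component itself, and we determine which local structures occur. Up to smooth factors, the singularities of toric Hilbert schemes are exactly those of commutative monoid algebras, and all of them occur on non-coherent components for rational normal curves. We also show that every toric Hilbert scheme is open and closed in the $G$-Hilbert scheme of a cyclic group. Finally, we exhibit a disconnected toric Hilbert scheme for a $\mathbb Z$-grading in eight variables.

## 1. Introduction

Let $k$ be an algebraically closed field, and let $S=k[x_1,\dots,x_n]$ be graded by an abelian group $\Gamma$, with $\deg x_i=a_i$. For $D\subset\Gamma$, the multigraded Hilbert scheme $H(S,D)$ of [HS] has as $O$-points the graded quotients $R$ of $O\otimes S$ with $R_a$ invertible for $a\in D$ and zero otherwise. We use three cases.

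* If $\Gamma=\mathbb Z^d$, the grading $A=(a_1,\dots,a_n)$ is positive, and $D=\mathbb NA$, we get the *toric Hilbert scheme* $H_A$. Its *coherent component* is the closure of the locus of ideals containing no monomial.
* A *truncation* is a finite nonempty set $D\subset\mathbb NA$ closed under taking summands in $\mathbb NA$. We write $H_A^D=H(S,D)$. For all sufficiently large truncations, $H_A\cong H_A^D$ [HS, Proposition 3.2 and Theorem 3.6].
* If $D=\Gamma$ is finite, we get the $G$-Hilbert scheme of $\mathbb A^n$ for the group $G$ dual to $\Gamma$. We call it a *cluster scheme* of $\Gamma$.

### Previous results

The scheme $H_A$ has binomial equations [St, PS, HS]. Stillman, Sturmfels and Thomas [SST] showed that the normalisation of the coherent component is the toric variety of the state polytope of the toric ideal, and that the component need not be normal; see also [Ch].

For the other components, the best result I know is Birkner's [B]. Starting from a primary decomposition of local equations, he parametrises a component by a family of ideals with Laurent monomial coefficients. He then describes its normalisation by the state polytope of a homogenisation of that family. This leaves open which varieties and singularities occur. The universality theorems of Vakil [V] and Jelisiejew [J] do not cover Hilbert functions bounded by one.

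Santos [Sa] constructed disconnected toric Hilbert schemes, the smallest with $d=6$ and $n=26$. Cid-Ruiz [CR] recently found disconnected multigraded Hilbert schemes in five variables, but these are not toric Hilbert schemes. Cluster schemes can be reducible [CMT], and they are connected if every nonzero element of $\Gamma$ is the degree of a variable [T].

### New results

Fix $H=H_A^D$ and a set $\mathcal G\subset D$ for which $H\to\prod_{a\in\mathcal G}\mathbb P(S_a)$ is a closed immersion. One can always take $\mathcal G=D$. For $H_A$ the Graver degrees suffice [PS; HS, §5].

A *support* is a set $E\subset\mathbb N^n$, closed under taking summands, such that $A(E)=D$ and
$$\alpha,\beta,\alpha+\gamma\in E,\quad \gamma\in\mathbb N^n,\quad A\alpha=A\beta\quad\Longrightarrow\quad\beta+\gamma\in E.$$
Write $E_a=E\cap A^{-1}(a)$. Let $\Lambda_E$ be the abelian group generated by symbols $[\alpha,\beta]$, for $\alpha,\beta\in E$ of equal degree, with the relations
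$$[\alpha,\beta]+[\beta,\beta']=[\alpha,\beta'],\qquad[\alpha+\gamma,\beta+\gamma]=[\alpha,\beta]\quad(\gamma\in\mathbb N^n)$$
whenever all terms are defined. Choose $\alpha_a\in E_a$ and form the Minkowski sum
$$B_E=\sum_{a\in\mathcal G}\{[\alpha_a,\beta]:\beta\in E_a\}\subset\bar\Lambda_E:=\Lambda_E/\Lambda_E^{\rm tors},\qquad P_E=\operatorname{conv}B_E.$$
For a character $\chi$ of $\Lambda_E$, put
$$I_\chi=(x^\alpha:\alpha\notin E)+(x^\beta-\chi([\alpha,\beta])x^\alpha).$$
For $\tau\in\operatorname{Hom}(\Lambda_E^{\rm tors},k^*)$, let $V(E,\tau)$ be the reduced closure of $\{I_\chi:\chi\text{ extends }\tau\}$. For $w\in\operatorname{Hom}(\Lambda_E,\mathbb Z)$, put
$$E^w=\{\alpha\in E:w([\alpha,\beta])\ge0\text{ for all }\beta\in E_{A\alpha}\}.$$

**Theorem A (classification).**

1. *The scheme $H$ is partitioned into locally closed subschemes $H_E\cong\operatorname{Spec}k[\Lambda_E]$, one for each support $E$. The closed points of $H_E$ are the ideals $I_\chi$.*
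2. *The variety $V(E,\tau)$ is isomorphic to the projective toric variety of the configuration $B_E$. Its dimension is $\operatorname{rank}\Lambda_E$, and its normalisation is the toric variety of $P_E$ with respect to the lattice $\bar\Lambda_E$.*
3. *We have $V(E,\tau)\subset V(E',\tau')$ if and only if $E=(E')^w$ for some $w$, the natural map $j:\Lambda_E\to\Lambda_{E'}$ has finite kernel, and $\tau=\tau'\circ j$ on torsion. The reduced irreducible components of $H$ are the maximal $V(E,\tau)$.*

The main result is the following converse.

**Theorem B (universality).** *Let $\Pi$ be a finitely generated commutative monoid, not necessarily cancellative. For infinitely many $N$ there is an $s$ such that $\operatorname{Spec}k[\Pi]\times\mathbb G_m^s$ is an open subscheme of $H_A$, disjoint from the coherent component, for both*
$$A=(N,N+1,\dots,2N-1)\qquad\text{and}\qquad A=\begin{pmatrix}1&1&\cdots&1\\0&1&\cdots&N\end{pmatrix}.$$
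*These open immersions are defined over the prime field. Conversely, every toric Hilbert scheme has an open cover by spectra of such monoid algebras.*

**Corollary.** *The following hold within each of these two families.*

1. *Every affine toric variety, normal or not, is open in a non-coherent component after multiplication by a torus. Every pointed rational polyhedral cone is lattice-isomorphic to the normal cone of a face of the polytope of such a component.*
2. *Non-coherent components of every generic multiplicity occur.*
3. *Over $\mathbb C$, some components are not stable under complex conjugation.*

Part 3 shows that the first main theorem of [B] needs a correction, since the closure of a family with Laurent monomial coefficients is stable under conjugation. The missing datum is the character $\tau$ of Theorem A.

Theorem B rests on a global embedding theorem.

**Theorem C.** *Every $H_A^D$, and hence every toric Hilbert scheme, is an open and closed subscheme of a cluster scheme of $\mathbb Z/3p$, for infinitely many primes $p$.*

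The same method gives small explicit examples.

**Theorem D.**

1. *The cluster scheme of $\mathbb Z/20$ with weights $(1,5,9,13,17)$ is disconnected and has a reduced isolated point.*
2. *The toric Hilbert scheme of $A=(20,41,44,49,65,93,97,105)$ is disconnected.*

To my knowledge, no disconnected cluster scheme of an abelian group, and no disconnected toric Hilbert scheme with $d=1$, was previously known.

## 2. Proof of Theorem A

The partition below is an explicit form of the cell decomposition of a binomial scheme [ES].

**(1)** At any point of $H$, two nonzero monomials of equal degree are proportional. So the exponents of the nonzero monomials form a support.

Define $H_E$ by requiring, in the degrees of $D$, that $x^\alpha=0$ for $\alpha\notin E$ and that $x^\alpha$ generate $R_{A\alpha}$ for $\alpha\in E$. These are finitely many closed and open conditions.

An $O$-point of $H_E$ gives units $x^\beta/x^\alpha$ satisfying the relations of $\Lambda_E$, hence a homomorphism $\chi:\Lambda_E\to O^*$. Conversely, let such a $\chi$ be given. The $O$-span of the listed generators of $I_\chi$ is an ideal, by the definition of a support and the second relation of $\Lambda_E$. By the first relation, its quotient is free of rank one in each degree of $D$. The two constructions are inverse to each other.

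**(2)** Since $k^*$ is divisible, $\tau$ extends to a character $\chi_0$. The extensions of $\tau$ form the coset $\chi_0T_E$ of the torus $T_E=\operatorname{Hom}(\bar\Lambda_E,k^*)$.

The nonzero coordinates of $I_\chi$ in $\mathbb P(S_a)$ are $\chi([\alpha_a,\beta])$ for $\beta\in E_a$. Apply the Segre embedding and divide each coordinate by its value at $\chi_0$. Up to repeated coordinates, $V(E,\tau)$ becomes the closure of $\{(t^b)_{b\in B_E}:t\in T_E\}$, which is the toric variety of $B_E$.

The coordinate ratios in the degrees of $\mathcal G$ define a homomorphism from $\operatorname{Spec}k[\Lambda_E]$ to a torus. It is an immersion by the choice of $\mathcal G$. Hence the symbols $[\alpha,\beta]$ in these degrees generate $\Lambda_E$, and $B_E-B_E$ generates $\bar\Lambda_E$. The statements on dimension and normalisation follow.

**(3)** Write $C$ and $C'$ for the cosets belonging to $(E,\tau)$ and $(E',\tau')$. The torus $T_{E'}$ acts diagonally on the coordinate subspaces containing $C'$. So every point of $V(E',\tau')$ is a limit of a point of $C'$ under a one-parameter subgroup $w$.

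In coordinates, the limit of $I_{\chi'}$ has support $(E')^w$ and equals $I_{\chi'\circ j}$. Thus $V(E',\tau')\cap H_E$ is empty unless $E$ has the form $(E')^w$, and in that case it is $j^*C'$.

Now $j^*C'$ is a coset of a subtorus of dimension $\operatorname{rank}j(\Lambda_E)$, and its elements restrict to $\tau'\circ j$ on torsion. It therefore contains $C$ exactly under the stated conditions. Finally, the finitely many irreducible closed sets $V(E,\tau)$ cover $H$, so the maximal ones are its components. ∎

**Remark.** Theorem B has no global analogue for arbitrary polytopes. Suppose $\dim P_E>0$, take $\mathcal G=D$, and let $a$ be a minimal degree with $|E_a|\ge2$. The monomials of $E_a$ are pairwise coprime, so their exponents are affinely independent. Hence $P_E$ has a positive-dimensional simplex as a Minkowski summand. For example, it cannot be an octahedron, which is indecomposable.

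## 3. An openness criterion

**Lemma 1.** *Let $H$ be a cluster scheme, $J$ a monomial ideal, and $Z\subset H$ the closed subscheme of ideals containing $J$. Let $I\in Z$ be a closed point. Suppose that for each $m$ in a monomial generating set of $J$ there are a monomial $s$ of degree $\deg m$ and variables $w,\mu$ such that:*

*(i) $ws\notin I$;*

*(ii) $wm\in\mu J$;*

*(iii) every monomial of degree $\deg(wm)$ divisible by $\mu$ lies in $J$.*

*Then $Z=H$ in a neighbourhood of $I$.*

*Proof.* Let $O$ be the local ring of $H$ at $I$, and let $R$ be the universal quotient over $O$. By (i), $s$ and $ws$ are bases of their graded pieces. Write $m=c_ms$ in $R$. The ideal $K\subset O$ of $Z$ is generated by the $c_m$, and $JR\subset KR$.

By (ii), $wm=\mu m'$ for a monomial $m'\in J$. In $R$ we have $m'=cs'$, where $c\in K$ and $s'$ is a monomial generating $R_{\deg m'}$. By (iii), $\mu s'\in KR$. Therefore
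$$c_m\,ws=wm=c\,\mu s'\in K^2R.$$
So $K=K^2$. Since $K$ lies in the maximal ideal, Nakayama's lemma gives $K=0$. ∎

## 4. Filling a cyclic group with simplicial complexes

To prove Theorem C, we fill the degrees outside $D$ with monomials in new variables that annihilate the old ones. Padding of this kind appears in [St, Theorem 3.6]. The difficulty is to pad without creating new deformations. We combine the absorption method (cf. [RRS]) with Wilson's cyclotomic method [W].

Let $L$ be an abelian group. Call the two coordinates of an element of $\mathbb Z/3\times L$ its *class* and its *value*.

A *block* is a finite flag simplicial complex with a degree of class 1 assigned to each vertex. Faces are nonempty, and the degree of a face is the sum of the degrees of its vertices. We require:

* **(B1)** the cardinality of every facet is divisible by 3;
* **(B2)** if $v,v'$ are equal or non-adjacent vertices of the block, then $\deg v+\deg v'$ is not the degree of a face of that block.

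A *packing* $\mathcal P$ is a finite family of blocks all of whose faces have distinct degrees. Write $|\mathcal P|$ for the set of these degrees.

**Proposition 2.** *Let $0\in D_0\subset\{0,\dots,b\}$. For infinitely many primes $p$ there is a packing $\mathcal P$ in $\mathbb Z/3\times\mathbb F_p$ such that $|\mathcal P|$ is the complement of $\{0\}\times D_0$, and no facet has degree $(0,i)$ with $1\le i\le b$.*

We first take $L$ free of countably infinite rank. A *fresh* element has as its value a basis vector of $L$ not involved in any earlier data. A packing is *generic* if the vertex values of each block are linearly independent and the values of all its faces are pairwise non-proportional. Linear independence implies (B2).

Let $g$ have nonzero value, and let $U\subset L\otimes\mathbb Q$ be a finite-dimensional subspace containing that value. An *absorber* for $(g,U)$ is a pair of generic packings $\mathcal P^\pm$ with
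$$|\mathcal P^+|=|\mathcal P^-|\sqcup\{g\},$$
such that no element of $|\mathcal P^-|$ has value in $U$.

**Lemma 3.** *Every $(g,U)$ has an absorber in which the face of degree $g$ is not a facet.*

*Proof.* We use the following reduction. Suppose $\mathcal F^\pm$ are generic packings with
$$|\mathcal F^+|=|\mathcal F^-|\sqcup\{g,g_1,\dots,g_r\},$$
and that $g$ is the only element of $|\mathcal F^+|$ with value in $U$. Suppose also that each $g_i$ has absorbers for all subspaces. Choose absorbers $\mathcal P_i^\pm$ for the $g_i$ successively, each time enlarging $U$ to contain all values used so far. Then
$$\mathcal P^+=\mathcal F^+\cup\bigcup_i\mathcal P_i^-,\qquad\mathcal P^-=\mathcal F^-\cup\bigcup_i\mathcal P_i^+$$
is an absorber for $(g,U)$. Its face of degree $g$ is the one in $\mathcal F^+$.

We also need a switch. Given $s$ of class 2 and $h_1,\dots,h_r$ of class 0, take a path whose four vertices have degrees
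$$u',\quad u,\quad s-u,\quad u'',$$
with $u,u',u''$ fresh of class 1. Let $T^+(s;h_1,\dots,h_r)$ be the join of this path with $r$ isolated vertices of degrees $h_i-s$. Define $T^-$ in the same way, with the same vertex degrees, after deleting the middle edge of the path.

Both complexes are flag, and all their facets are triangles. Their faces differ exactly in the degrees $s,h_1,\dots,h_r$. Apart from these and the $h_i-s$, every face degree involves one of $u,u',u''$.

*Step 1: $g$ has class 0, and we allow a facet.* Take fresh $s_1,s_2$ of class 2 and $h_1,h_2$ of class 0. Let $\mathcal P^\pm$ consist of
$$T^\pm(s_1;g,h_1),\quad T^\pm(s_2;h_2),\quad T^\mp(s_1;h_2),\quad T^\mp(s_2;h_1),$$
with separate path parameters for the four switches. The degrees in $\mathcal P^+$ that involve no path parameter are $g$, $g-s_1$, the $s_i$, the $h_i$, and the four $h_i-s_j$. Each occurs once, and their values are pairwise non-proportional. The packing $\mathcal P^-$ has the same degrees except $g$. So this is an absorber.

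*Step 2: $g$ has class 2.* Apply the reduction to $T^\pm(g;h)$ with $h$ fresh, using Step 1.

*Step 3: $g$ has class 1.* Take fresh $u,u',u''$ of class 1. Let $\mathcal F^+$ be the block with facets $\{g,u,u'\}$ and $\{u,u',u''\}$, and let $\mathcal F^-$ be the second triangle. The additional degrees $g+u$, $g+u'$ and $g+u+u'$ are handled by Steps 1 and 2.

*Step 4: $g$ has class 0.* Let $\mathcal F^+$ be the simplex with vertex degrees $g-u_1-u_2,u_1,\dots,u_5$, where the $u_i$ are fresh of class 1. Let $\mathcal F^-$ be empty. The only face with value in $U$ is the triangle of degree $g$, which is not a facet. All other faces are handled by Steps 1–3.

In Steps 2 and 3, the face of degree $g$ is not a facet by (B1). ∎

*Proof of Proposition 2.*

**Balancing.** Choose fresh $\delta_0,\delta_1,\delta_2$ of classes $0,1,2$. Choose absorbers $\mathcal P_j^\pm$ for them successively as in Lemma 3, so that $\bigcup_j\mathcal P_j^+$ is generic. Let $n_j$ denote the number of faces of class $j$, and consider three flag complexes:

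| Complex | $(n_0,n_1,n_2)$ | $(n_0-n_1,\ n_2-n_1)$ |
|---|---|---|
| two triangles sharing a vertex | $(2,5,6)$ | $(-3,1)$ |
| boundary of the octahedron | $(8,6,12)$ | $(2,6)$ |
| two 5-simplices sharing five vertices | $(32,32,31)$ | $(0,-1)$ |

The vectors in the last column generate $\mathbb Z^2$ as a group. They also generate it as a monoid, since $2(-3,1)+3(2,6)+20(0,-1)=0$. Adding copies of these complexes with fresh vertices, we extend $\bigcup_j\mathcal P_j^+$ to a generic packing $\mathcal Q$ with the same number $e$ of faces in each class.

**Specialising.** Condition (B2), for the blocks of $\mathcal Q$ and of the $\mathcal P_j^-$, is guaranteed by the non-vanishing of a finite set $\Sigma\subset L\setminus\{0\}$ of differences of values. By genericity there are $\xi,\eta\in\operatorname{Hom}(L,\mathbb Z)$ such that $\xi$ is nonzero on $\Sigma$ and on all face values of $\mathcal Q$, and the ratios $\eta/\xi$ are distinct on these face values.

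Put $\ell=b+1$. Let $p$ be a large prime that splits completely in the splitting field of $\prod_{0<|i|\le9\ell}(X^e-i)$. There are infinitely many such primes. Then $\mathbb F_p^*$ has a character $\psi$ of order $e$, and $C=\ker\psi$ contains every integer $i$ with $0<|i|\le9\ell$.

Assign an $e$-th root of unity $\varepsilon_F$ to each face $F$ of $\mathcal Q$. Use each root once in each class, and assign 1 to the faces of degrees $\delta_0,\delta_1,\delta_2$. We seek $x\in\mathbb F_p$ such that $\lambda=x\xi+\eta:L\to\mathbb F_p$ satisfies
$$\psi(\lambda(F))=\varepsilon_F\quad\text{for all }F,\tag{1}$$
where $\lambda$ is applied to the value of $F$.

Weil's bound [LN, Theorem 5.41] gives $|\sum_x\psi(f(x))|\le(r-1)\sqrt p$ when $f$ has $r$ distinct roots and is not a constant times an $e$-th power. For large $p$, the $3e$ linear polynomials $\lambda(F)$ in $x$ have distinct roots. Expand the indicator function of (1) in powers of $\psi$ and apply the bound to each nontrivial term. This shows that (1) has $p/e^{3e}+O_e(\sqrt p)$ solutions.

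At most $|\Sigma|$ values of $x$ make $\lambda$ vanish on an element of $\Sigma$. Choose a solution outside these.

For $c\in C$, let $c\mathcal Q$ be obtained by applying $c\lambda$ to all values. Its complexes are still blocks. By (1), the values $\lambda(F)$ in each class represent the cosets of $C$. Hence $\bigcup_{c\in C}c\mathcal Q$ is a packing with degree set $\mathbb Z/3\times\mathbb F_p^*$.

**Adjusting.** For each $(j,i)$ with $0<|i|\le9\ell$, there is a unique $c\in C$ with $c\lambda(\delta_j)=i$. Replacing $c\mathcal P_j^+$ by $c\mathcal P_j^-$ removes exactly the degree $(j,i)$. Different pairs $(j,i)$ use disjoint subfamilies, so these removals are independent.

Remove $(0,i)$ for all $i\in D_0\setminus\{0\}$. To cover $(1,0)$ and $(2,0)$, take two triangles with vertex values
$$(0,\ell,3\ell)\qquad\text{and}\qquad(-2\ell,2\ell,7\ell).$$
Their edge values are $\ell,3\ell,4\ell$ and $0,5\ell,9\ell$, and their facet values are $4\ell$ and $7\ell$. So they form a packing. Remove those of their face degrees that have nonzero value, and insert the two triangles.

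The resulting packing has the required degree set. Each remaining degree $(0,i)$ with $1\le i\le b$ belongs to a copy of the face of degree $\delta_0$, which is not a facet. ∎

## 5. Proof of Theorem C

Variables with $a_i\notin D$ vanish in every quotient, so we delete them. Put $D^+=D\cup\bigcup_i(D+a_i)$. Choose $\varphi:\mathbb Z^d\to\mathbb Z$ positive on the $a_i$ and injective on $D^+$. Apply Proposition 2 with $D_0=\varphi(D)$, $b=\max\varphi(D^+)$ and $p>\max(b,3)$. The group $\Gamma=\mathbb Z/3\times\mathbb F_p$ is cyclic of order $3p$.

Let $S'=S[y_v]$, with one new variable for each vertex of the packing. Grade $S'$ by $\deg x_i=(0,\varphi(a_i))$ and $\deg y_v=\deg v$. Let $J$ be generated by:

1. the monomials of $S$ with $A$-degree in $D^+\setminus D$;
2. all products $x_iy_v$;
3. all products $y_vy_{v'}$ for which $\{v,v'\}$ is not an edge of a block, including $v=v'$.

The monomials outside $J$ are those of $S$ with $A$-degree in $D$, together with the face monomials $y_F=\prod_{v\in F}y_v$. Thus each graded piece of $S'/J$ is either one space $S_a$ with $a\in D$, or one line $ky_F$. The $y_v$ annihilate the $x_i$. Consequently, the closed subscheme $Z\subset H(S',\Gamma)$ of ideals containing $J$ represents the same functor as $H_A^D$.

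We show that $Z$ is open using Lemma 1. Let $m$ be one of the listed generators. Its degree has class 1 or 2, or equals $(0,i)$ with $1\le i\le b$ and $i\notin D_0$. In every case it is the degree of a face $F$ that is not a facet. Choose $u\notin F$ such that $F\cup\{u\}$ is a face, and put $s=y_F$ and $w=y_u$.

The only monomial of degree $\deg(ws)$ outside $J$ is $ws$. So (i) holds at every point of $Z$, and (iii) holds for every variable $\mu$ not dividing $ws$. It remains to choose such a $\mu$ satisfying (ii).

* **Type 1.** The monomial $m$ is not a variable. Take any variable $\mu$ dividing $m$. Then $wm/\mu$ is divisible by some $x_iy_u$.
* **Type 2, $m=x_iy_v$.** We have $v\notin F$, since otherwise $\deg x_i$ would be zero or the degree of a face. Take $\mu=y_v$ if $v\ne u$, and $\mu=x_i$ if $v=u$. Then $wm/\mu$ is $x_iy_u$ or $y_u^2$.
* **Type 3, $m=y_vy_{v'}$.** By (B2), one of the two vertices, say $v$, lies outside the block of $F$. Then $v'\notin F$, since otherwise the distinct faces $\{v\}$ and $F\setminus\{v'\}$ would have equal degrees. Take $\mu=y_{v'}$ if $v'\ne u$, and $\mu=y_v$ if $v'=u$. Then $wm/\mu$ is $y_vy_u$ or $y_u^2$.

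In each case $wm/\mu\in J$. Hence $Z$ is an open subscheme. ∎

## 6. Proof of Theorem B

### Encoding a monoid in a truncation

**Lemma 4.** *Given $\Pi$, there are a positive grading $A$, a truncation $D$, and monomials $m_a$ of degree $a\in D$ with the following properties. Every variable is the only monomial of its degree. The locus in $H_A^D$ where each $m_a$ generates $R_a$ contains $\operatorname{Spec}k[\Pi]\times\mathbb G_m^s$ as an open subscheme, for some $s$.*

*Proof.* Write
$$k[\Pi]=k[z_1,\dots,z_r]/(z^{\alpha_j}-z^{\beta_j}:1\le j\le q),\qquad r\ge1,\quad\alpha_j\ne\beta_j.$$
Let $M$ be the lattice with basis $e_i',e_i''$ ($i\le r$) and $f_j,g_j$ ($j\le q$). Put $e_i=e_i'+e_i''$. Call the basis vectors and the $e_i$ *steps*. For each $j$, form two sequences of steps:

* first $f_j$; then, for each $i$, $\alpha_{ji}$ copies of $e_i$ and $\beta_{ji}$ copies of each of $e_i',e_i''$; finally $g_j$;
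* first $g_j$; then, for each $i$, $\beta_{ji}$ copies of $e_i$ and $\alpha_{ji}$ copies of each of $e_i',e_i''$; finally $f_j$.

The two sequences have the same total. Apart from these coincidences, all partial sums of length at least two are distinct from each other and from the steps.

Let $\mathcal U$ consist of the steps and the nonempty partial sums. Let $\mathcal T$ consist of the pairs $(u,v)$ in which $u$ is a nonempty partial sum and $v$ is the next step. By a *cell* we mean a segment $[0,u]$ with $u\in\mathcal U$, or a triangle $\operatorname{conv}(0,u,u+v)$ with $(u,v)\in\mathcal T$.

For $(u,v)\in\mathcal T$, the vector $v$ is primitive, and some coordinate is 1 on $u$ and 0 on $v$. So $u,v$ form a basis of a saturated sublattice. It follows that the only lattice points of a cell are its vertices. Every edge of a triangular cell is a translate of a cell. Distinct cells are not translates of each other, because 0 is the coordinatewise smallest vertex of each.

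Choose a finite list $\ell_1,\dots,\ell_n$ of integral functionals on $M$ such that:

* it contains the coordinate functionals and their negatives;
* every cell is defined by inequalities of the form $\ell_i\ge\text{constant}$;
* every functional in the list occurs at least twice.

The map $\iota=(\ell_i):M\to\mathbb Z^n$ is injective with saturated image. For $u\ne0$, the vector $\iota(u)$ has at least two negative coordinates. Hence $A:\mathbb Z^n\to\mathbb Z^n/\iota(M)\cong\mathbb Z^d$ is a positive grading in which every variable is alone in its degree.

For a cell $\sigma$, put $\gamma_\sigma=(-\min_\sigma\ell_i)_i\in\mathbb N^n$ and $a_\sigma=A\gamma_\sigma$. The monomials of degree $a_\sigma$ are exactly the $x^{\gamma_\sigma+\iota(v)}$ with $v$ a vertex of $\sigma$. They have no common factor. Let $D$ be the set of all summands of the $a_\sigma$.

For $a\in D$, multiplication by a monomial identifies the monomials of degree $a$ with the vertices of a face of a cell. Dividing by their greatest common divisor, we find that either $\dim S_a=1$, or $S_a=x^\gamma S_{a_\sigma}$ for a unique cell $\sigma$.

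An $O$-point of $H_A^D$ is a family of invertible quotients of the $O\otimes S_a$, compatible with multiplication by monomials. When $S_a=x^\gamma S_{a_\sigma}$, the quotients in these two degrees must agree. Every multiplication map between degrees in $D$ corresponds to an inclusion of a face, and every inclusion of an edge in a triangle arises in this way. Thus an $O$-point amounts to one invertible quotient for each cell, subject only to compatibility between each triangle and its three edges.

Let $m_a$ be the monomial corresponding to the vertex 0, or the unique monomial if $\dim S_a=1$. Where the $m_a$ generate, the quotient for $[0,u]$ has coordinates $(1,\lambda_u)$. The two edges through 0 force the quotient for $\operatorname{conv}(0,u,u+v)$ to be $(1,\lambda_u,\lambda_{u+v})$. The third edge imposes $\lambda_{u+v}=\lambda_u\lambda_v$. So this locus has coordinate ring
$$k[\lambda_u:u\in\mathcal U]\big/\big(\lambda_{u+v}-\lambda_u\lambda_v:(u,v)\in\mathcal T\big).$$

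Put $Z_i=\lambda_{e_i}$ and $t_i=\lambda_{e_i'}\lambda_{e_i''}$. Eliminating the partial sums of length at least two leaves exactly the relations
$$\lambda_{f_j}\lambda_{g_j}\big(Z^{\alpha_j}t^{\beta_j}-Z^{\beta_j}t^{\alpha_j}\big)=0.$$
Invert $\lambda_u$ for the basis vectors $u$, and set $z_i=Z_i/t_i$. The result is $\operatorname{Spec}k[\Pi]\times\mathbb G_m^{2r+2q}$. ∎

### From clusters to curves

Let $\mathcal R_N$ be the affine scheme of commutative, associative, $\mathbb Z/N$-graded multiplications on a free module with basis $\varepsilon_0=1,\varepsilon_1,\dots,\varepsilon_{N-1}$, where $\deg\varepsilon_g=g$. This scheme and its relation to cluster schemes are studied in [T].

**Lemma 5.** *The scheme $\mathcal R_N$ is open in $H_A$ for both matrices of Theorem B.*

*Proof.* Number the variables from 0. Let $P=k[x_0]$ in the first case and $P=k[x_0,x_N]$ in the second. Each $a\in\mathbb NA$ is the degree of a unique monomial $n_a$ that is a monomial of $P$ times one of $1,x_1,\dots,x_{N-1}$.

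Let $W\subset H_A$ be the open set where $n_a$ generates $R_a$ for all $a=a_g+a_h$. On $W$, each $x_gx_h$ is a multiple of $n_{a_g+a_h}$. By induction on the number of factors outside $P$, the monomial $n_a$ generates $R_a$ for every $a$. So $R$ is free over $O\otimes P$ with basis $1,x_1,\dots,x_{N-1}$. Setting the variables of $P$ equal to 1 gives a point of $\mathcal R_N$.

Conversely, an algebra $B$ in $\mathcal R_N(O)$ gives
$$R=\bigoplus_{a\in\mathbb NA}B_{\bar a}T^a,\qquad x_g\mapsto\varepsilon_{g\bmod N}T^{a_g},$$
where $\bar a$ is the last coordinate of $a$ modulo $N$. This is a point of $W$, and the two constructions are inverse to each other. ∎

*Proof of Theorem B.* Apply the construction of §5 to the truncation of Lemma 4, and put $N=3p$. The monomials $m_a$ and $y_F$ give one monomial $m_g$ in each degree $g\in\mathbb Z/N$. They include 1 and all the variables of $S'$.

Let $\Omega$ be the open subscheme of the cluster scheme where all the $m_g$ generate. By Theorem C and Lemma 4, it contains $\operatorname{Spec}k[\Pi]\times\mathbb G_m^s$ as an open subscheme.

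Given a point of $\Omega$, choose a basis $\varepsilon_g=u_gm_g$. Here $u_g=1$ if $m_g$ is 1 or a variable, and $u_g$ is an arbitrary unit otherwise. This defines a morphism
$$\Omega\times\mathbb G_m^{s'}\longrightarrow\mathcal R_N.$$
It is an isomorphism onto the open locus where substituting $\varepsilon_{\deg x}$ for each variable $x$ sends every $m_g$ to a unit multiple of $\varepsilon_g$. Indeed, this substitution recovers both the cluster and the units.

Composing with Lemma 5 gives the required open immersion. Every step is defined over the prime field.

All ideals in the image contain $x_g^2$ for $g=\deg y_v$. Ideals without monomials are dense in the coherent component, so the open image is disjoint from that component.

For the converse, $H_A^D$ is covered by the loci where chosen monomials $x^{\alpha_a}$ generate the $R_a$. Write $x^\beta=c_\beta x^{\alpha_{A\beta}}$. The equations of such a locus are
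$$c_{\alpha_a}=1,\qquad c_{\beta+\gamma}=c_\beta\,c_{\alpha_{A\beta}+\gamma}\quad\text{for }A(\beta+\gamma)\in D.$$
They present a monoid algebra. ∎

*Proof of the Corollary.* For (1), let $\Pi$ be an affine semigroup. The open set of Theorem B is then integral, so its closure is a component $V(E,\tau)$; here we take $D$ large.

This open set is defined by the vanishing and non-vanishing of monomials, so it is $T_E$-stable. Its coordinates are products of ratios of monomials of equal degree, so they are $T_E$-eigenfunctions. It is therefore an invariant affine chart with semigroup $\Pi\times\mathbb Z^s$. Taking $\Pi$ to be the lattice points of the dual of a given cone proves the statement about normal cones.

For (2), take $k[\Pi]=k[z]/(z^{m+1}-z^m)$, which has a point of multiplicity $m$. For (3), take $\Pi=\mathbb Z/3$. Conjugation exchanges two of the three resulting components. ∎

## 7. Proof of Theorem D

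Consider a $\mathbb Z/20$-graded polynomial ring with two kinds of variables. The *odd* variables have degrees in $\{1,5,9,13,17\}$, and each of these degrees occurs. There may also be one variable $z$ of degree 4. Let $J$ be generated by the monomials in the first column of the table below.

**Lemma 6.** *The subscheme $Z$ of clusters containing $J$ is open.*

| Generator $m$ | $s$ | $w$ | $\mu$ |
|---|---|---|---|
| $uu'$, with $u,u'$ odd of degrees $h\ne h'$ | $u_i^2$, where $2i=h+h'$ | $u_i$ | $u$ |
| $zu$, with $u$ odd of degree $h$ | $u_{h+4}$ | $u_{h+4}$ | $z$ |
| a product of five odd variables of one degree $h\ne5$ | $u_5$ | $u_5$ | a factor of $m$ |
| a product of four variables of degree 5 | $1$ | $u_1$ | a factor of $m$ |

Repeated factors are allowed. The variables $u_h$ are chosen in the proof.

*Proof.* The monomials outside $J$ are powers of $z$ or products of at most four odd variables of one degree. For $j=1,2,3$, multiplication by $j$ is a bijection from the residues congruent to 1 modulo 4 to those congruent to $j$. So, for $h\equiv1\pmod4$, the monomials of degree $jh$ outside $J$ are exactly the products of $j$ variables of degree $h$.

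Given $I\in Z$, choose a variable $u_h\notin I$ of each such degree $h$. Every variable of degree $h$ is a multiple of $u_h$ modulo $I$. Hence $u_h^j\notin I$ for $j\le3$.

The table now gives the data for Lemma 1. In each row, $ws=u_i^j$ for some $i$ and some $1\le j\le3$, which gives (i). The variable $\mu$ does not have degree $i$, which gives (iii). The monomial $wm/\mu$ contains odd variables of two different degrees, which gives (ii). ∎

**Proof of D(1).** Take one odd variable $u_h$ of each degree and no $z$. The monomials outside $J$ are 1, the $u_h^j$ with $1\le j\le3$, and the $u_h^4$ with $h\ne5$. They represent each degree once. So $Z$ is a reduced point, and it is open by Lemma 6. The cluster scheme also contains the ideal that identifies all monomials of equal degree. ∎

**Proof of D(2).** Name the variables $t$, $z$ and $v_p$, where
$$\deg t=20,\qquad\deg z=44,\qquad\deg v_p=41+4p,\quad p\in\{0,2,6,13,14,16\}.$$
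Modulo 20, the variables other than $t$ are as in Lemma 6.

*An open and closed subset.* Let $W\subset H_A$ be the open set where $t^{105}\notin I$. On $W$, each variable $x\ne t$ satisfies $x^{20}=c_xt^{\deg x}$ for a regular function $c_x$. So the universal quotient $R$ is generated over $\mathcal O_W[t]$ by monomials with all exponents below 20.

Hence there is a fixed $e$ such that $t:R_a\to R_{a+20}$ is a surjection of line bundles, and so an isomorphism, for all $a\ge e$. The graded pieces of $R/(t-1)$ are the direct limits of these maps. Thus $R/(t-1)$ defines a morphism from $W$ to the cluster scheme of Lemma 6. The preimage $Z'$ of $Z$ is open in $H_A$ and does not contain the toric ideal.

We claim that $I\in Z'$ if and only if
$$t^eJ\subset I\qquad\text{and}\qquad x^{20}\in I\text{ for every variable }x\ne t.\tag{2}$$
If (2) holds, then $t$ is not nilpotent modulo $I$, since $S/I$ is infinite-dimensional. So $I\in W$, and then $I\in Z'$.

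Conversely, let $I\in Z'$. The direct limit description gives $t^eJ\subset I$. In $R/(t-1)$ the odd variables are nilpotent, and the scalar $z^{20}$ annihilates the nonzero element $u_1$. So every $c_x$ vanishes, which proves (2).

The conditions (2) are closed. It remains to show that $Z'$ is nonempty.

*A point of $Z'$.* Write degrees as $41j+4q$ with $0\le j\le3$, and call $q$ the *position*. For given $j$, the positions occurring in $\mathbb NA$ form the set $L_j$, where
$$L_0=\langle5,11\rangle,\qquad L_1=\mathbb N\setminus\{1,3,4,8,9\},\qquad L_2=L_3=\mathbb N\setminus\{1,3\}.$$
To see this, note that multiplying by $t$ or $z$ adds 5 or 11 to the position. Multiplying by four of the $v_p$ adds at least 41, and $\langle5,11\rangle$ contains every integer from 40 on.

We select one monomial in each degree. For $j=0$, take $z^it^r$ with $0\le i\le4$ and $r\ge0$. For $j=1,2,3$, take $v_p^jt^r$ with $p\ne6$ and $r\ge0$. The positions not yet covered are listed below. For each listed monomial $m$, take both $m$ and $tm$, except that the starred monomial is taken alone.

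| $j$ | Uncovered positions | Monomials |
|---|---|---|
| 1 | $6,11$ | $v_6$ |
| 2 | $6,11,16,21$ | $v_0v_6,\ v_0v_{16}$ |
| 2 | $2,7,\dots,27$ | $v_0v_2,\ v_6^2,\ v_6v_{16}$ |
| 2 | $8,13,18,23$ | $v_2v_6,\ v_2v_{16}$ |
| 3 | $2,7,\dots,37$ | $v_0^2v_2,\ v_0v_6^2,\ v_0v_6v_{16},\ v_0v_{16}^2$ |
| 3 | $8,13,\dots,43$ | $v_0v_2v_6,\ v_6^3,\ v_6^2v_{16},\ v_6v_{16}^2$ |
| 3 | $4,9,\dots,34$ | $v_0v_2^2,\ v_2v_6^2,\ v_2v_6v_{16},\ (v_2v_{16}^2)^*$ |

Every degree of $\mathbb NA$ now occurs exactly once. The selected set is closed under division, because it contains $m$ and $tm$ for every monomial $m$ of total degree at most two in $v_0,v_2,v_6,v_{16}$.

Its complement therefore spans an $A$-graded monomial ideal in $W$. After setting $t=1$, this ideal contains $v_6$, all products of two distinct $v_p$, all $zv_p$, and all $v_p^4$. In particular it contains $J$. Hence $Z'$ is a nonempty, proper, open and closed subset of $H_A$. ∎
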